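\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\Rees}{\mathscr{R}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
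\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{A short proof of generic flatness for the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ballico, Cid-Ruiz, and Singh: for a smooth projective scheme over a Noetherian domain containing $\QQ$, inverting one nonzero element of the base makes the cohomology of all thickenings flat. The proof uses only textbook facts about coherent cohomology, and needs neither local cohomology nor Ext modules. It shows that, before any localization, the maps between the cohomology modules of consecutive thickenings are eventually surjective with projective kernel. We also shorten the proof of the same authors' result on nine points in the plane.
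\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian domain, and let $X\subset\PP^n_A$ be a closed subscheme with ideal sheaf $\scrI$. The \emph{thickenings} of $X$ are the subschemes $X_t:=V(\scrI^t)$ for $t\ge1$. A vector bundle $\calF$ on $\PP^n_A$ gives rise to finitely generated $A$-modules and restriction maps
\[
\cdots\lto \HH^i(X_{t+1},\,\calF|_{X_{t+1}})\lto \HH^i(X_t,\,\calF|_{X_t})\lto\cdots\lto \HH^i(X,\,\calF|_X).
\]
Each of these modules is free over some dense open subset of $\Spec A$. The problem is to choose that subset independently of $t$. We recall the work closest to ours:

(a) Suppose that $A$ is a field of characteristic zero and $X$ is a smooth variety. Hartshorne deduced from the ampleness of the normal bundle that the restriction maps are bijective for $i<\dim X$ and $t\gg0$; see the proof of \cite[Theorem~8.1(b)]{HaAmple}, and the exposition in \cite[Theorem~2.8]{BBLSZ}.

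(b) Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite[Theorem~1.1]{BBLSZ} proved the analogue for local complete intersections, in cohomological degrees below the codimension of the singular locus.

(c) Ballico, Cid-Ruiz, and Singh \cite{BCS} solved the problem above for smooth families in characteristic zero. Their main theorem is the case $\calF=\calO_{\PP^n_A}(j)$ of the following.

\begin{headthm}\label{thm_A}
Suppose that the Noetherian domain $A$ contains $\QQ$, and that the closed subscheme $X\subset\PP^n_A$ is smooth over $A$. For every vector bundle $\calF$ on $\PP^n_A$, one can find $0\ne a\in A$ such that the $A_a$-modules
\[
\HH^i(X_t,\,\calF|_{X_t})\otimes_A A_a,\qquad i\ge0,\quad t\ge1,
\]
are all projective, and in particular flat.
\end{headthm}

The proof in \cite{BCS}, the only earlier one we know, begins with a version of Hartshorne's vanishing theorem that is uniform over the fibers. It then passes to the modules $\operatorname{Ext}^i_R(R/I^t,R)$, where $I\subset R=A[x_0,\dots,x_n]$ defines $X$, and compares them with their limit $\HH^i_I(R)$. Flatness ultimately comes from the theorem of Cid-Ruiz and Smirnov \cite{CRS} that this limit is generically free. The comparison uses a relative form of local duality \cite{CR}, the exchange property for Ext \cite{AK}, and a valuative criterion.

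We show that everything after the vanishing theorem can be replaced by an inspection of one connecting homomorphism. If $X$ has relative dimension $d$, the argument runs as follows:

(a) For $t\gg0$, the sheaf $\scrI^t/\scrI^{t+1}\otimes\calF$ has cohomology only in degree $d$, and that cohomology is a projective $A$-module.

(b) The only connecting homomorphism that can then be nonzero has torsion image for $t\gg0$, by a count of ranks. Its target is torsionfree, so it vanishes over all of $\Spec A$.

(c) The restriction maps are therefore eventually surjective with projective kernel (Theorem~\ref{thm_surj}). Hence only finitely many modules have to be made flat.

Step (a), proved in Section~\ref{sect_vanish}, is essentially \cite[Theorem~2.4]{BCS}; compare also \cite[Corollary~3.2]{BCS}. As there, the method is Hartshorne's, though we use the Euler sequence directly in place of a fiberwise criterion for ampleness. The count of ranks is also Hartshorne's. Our contribution, in Section~\ref{sect_flat}, is to notice that this count, which sees only the generic fiber, controls the whole family in every cohomological degree.

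The paper \cite{BCS} has a second main result, showing that generic flatness can fail when the twist grows with $t$.

\begin{headthm}\label{thm_B}
Let $A=\CC[a_{ij}\mid 1\le i\le 9,\ 0\le j\le2]$ and $R=A[x_0,x_1,x_2]$ be polynomial rings. Put
\[
\frakA_i:=(a_{ij}x_k-a_{ik}x_j\mid 0\le j<k\le2),\qquad I:=\frakA_1\cap\dots\cap\frakA_9,\qquad H:=\HH^2_{(x_0,x_1,x_2)}(\Rees(I)),
\]
where $\Rees(I)=\bigoplus_{t\ge0}I^t$ is the Rees algebra. Then $H_a$ fails to be $A_a$-flat for every $0\ne a\in A$, and $H$ has infinitely many associated primes over each of the rings $A$, $R$, and $\Rees(I)$.
\end{headthm}

Section~\ref{sect_nine}, which is independent of the rest, contains a shortened proof. The idea of restricting to a cubic and using its torsion points is taken from \cite[\S5]{BCS}; these configurations are classical in the theory of Halphen pencils. We avoid the generic freeness of the Rees algebra and the exact computation of cohomology that are used in \cite{BCS}.

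\section{Symmetric powers of the conormal bundle}\label{sect_vanish}

In this section we prove the vanishing statement of step (a). Let $A$ be a Noetherian ring and $X\subset\PP^n_A$ a closed subscheme. For $\frakp\in\Spec A$, we write $X_\frakp$ for the fiber over the residue field $\kappa(\frakp)$, and $\calE_\frakp$ for the pullback of a sheaf $\calE$ to this fiber.

Besides Serre vanishing and Serre duality over a field \cite[III.5.2 and III.7.7]{Ha}, we use the following standard fact \cite[\S5]{Mu}. If $\calE$ is a coherent sheaf on $X$ that is flat over $A$, then there is a bounded complex $K^\bullet$ of finitely generated projective $A$-modules such that
\[
\HH^i(K^\bullet\otimes_AB)\ \cong\ \HH^i(X\times_A B,\,\calE\otimes_AB)
\]
for all $i$ and all $A$-algebras $B$. It has two familiar consequences.

\begin{lemma}\label{lem_fibers}
Let $\calE$ be a coherent sheaf on $X$ that is flat over $A$, and let $d$ be an integer.
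\begin{enumerate}[\quad\rm(a)]
\item If $\HH^i(X,\calE)=0$ for all $i>0$, then $\HH^i(X_\frakp,\calE_\frakp)=0$ for all $i>0$ and all $\frakp$.
\item If $\HH^i(X_\frakp,\calE_\frakp)=0$ for all $i\ne d$ and all $\frakp$, then $\HH^i(X,\calE)$ is zero for $i\ne d$ and projective for $i=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is local with maximal ideal $\frakp$. After splitting off summands of the form $A\xrightarrow{\cong}A$ from the free complex $K^\bullet$, its differentials have entries in $\frakp$, so that
\[
\rank K^i=\dim_{\kappa(\frakp)}\HH^i(X_\frakp,\calE_\frakp).
\]
This proves (b). If $K^m$ is the last nonzero term, then $\HH^m(K^\bullet)$ surjects onto $K^m/\frakp K^m\ne0$. This proves~(a).
\end{proof}

Now suppose that $X$ is smooth over $A$. Then $\scrI/\scrI^2$ is a vector bundle on $X$, its dual $\scrN$ is a quotient of $T_{\PP^n_A/A}|_X$, and $\scrI^t/\scrI^{t+1}\cong\Sym^t(\scrI/\scrI^2)$; see \cite[\S\S16.9, 17.2, 17.12]{EGA}. When $\QQ\subset A$, symmetric powers of vector bundles commute with duals, so the dual of $\scrI^t/\scrI^{t+1}$ is $\Sym^t\scrN$. This is the only use of the characteristic in the proof of Theorem~\ref{thm_A}.

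\begin{proposition}\label{prop_vanish}
Assume that $\QQ\subset A$ and that $X$ is smooth over $A$ of relative dimension $d$. Let $\calF$ be a vector bundle on $\PP^n_A$, and put $\calE_t:=\scrI^t/\scrI^{t+1}\otimes\calF$. For all $t\gg0$, the $A$-module $\HH^i(X,\calE_t)$ is zero for $i\ne d$ and projective for $i=d$.
\end{proposition}

\begin{proof}
Let $\pi\colon\bP(\scrN)\to X$ be the bundle of rank one quotients of $\scrN$. The Euler sequence makes $\scrN$ a quotient of $\calO_X(1)^{n+1}$. This gives a closed immersion
\[
\bP(\scrN)\ \subset\ \bP\big(\calO_X(1)^{n+1}\big)\ =\ X\times_A\PP^n_A
\]
under which $\calO_{\bP(\scrN)}(1)$ is the restriction of the very ample bundle $\calO(1,1)$. Put $\calG:=\calF^\vee|_X\otimes\omega_{X/A}$. For $t\ge1$ we have $\pi_*\calO(t)=\Sym^t\scrN$ and $R^q\pi_*\calO(t)=0$ for $q>0$. The projection formula and Serre vanishing over $A$ thus give a $t_0\geq 1$ such that
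\[
\HH^i(X,\,\calE_t^\vee\otimes\omega_{X/A})\ =\ \HH^i(X,\,\Sym^t\scrN\otimes\calG)\ =\ \HH^i\big(\bP(\scrN),\,(\pi^*\calG)(t)\big)\ =\ 0
\]
for all $i>0$ and $t\ge t_0$.

Fix $t\ge t_0$. Vector bundles on $X$ are flat over $A$, so by Lemma~\ref{lem_fibers}(a), the bundle $\calE_t^\vee\otimes\omega_{X/A}$ has no higher cohomology on any fiber. By Serre duality, $\calE_t$ has cohomology only in degree $d$ on every fiber. Now apply Lemma~\ref{lem_fibers}(b).
\end{proof}

\section{Generic flatness via the connecting homomorphism}\label{sect_flat}

Throughout this section, $A$, $X$, and $\calF$ are as in Theorem~\ref{thm_A}. We write
\[
M^i_t:=\HH^i(X_t,\,\calF|_{X_t}).
\]
These $A$-modules are finitely generated, and vanish unless $0\le i\le n$. The rank of an $A$-module is its dimension after tensoring with the fraction field.

\begin{theorem}\label{thm_surj}
There is a $t_1\geq 1$ such that, for all $t\ge t_1$ and all $i$, the restriction map $M^i_{t+1}\to M^i_t$ is surjective and its kernel is a projective $A$-module.
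\end{theorem}

\begin{proof}
The modules and maps decompose as direct sums over the finitely many connected components of $X$. We may therefore assume that $X$ has constant relative dimension $d$. Consider the long exact cohomology sequence of
\[
0\lto\calE_t\lto\calF|_{X_{t+1}}\lto\calF|_{X_t}\lto0.
\]
For $t\gg0$, Proposition~\ref{prop_vanish} reduces it to isomorphisms $M^i_{t+1}\cong M^i_t$ for $i\ne d-1,d$, and an exact sequence
\begin{equation}\label{eq_les}
0\lto M^{d-1}_{t+1}\lto M^{d-1}_t\xrightarrow{\ \delta_t\ }\HH^d(X,\calE_t)\lto M^d_{t+1}\lto M^d_t\lto0
\end{equation}
in which $\HH^d(X,\calE_t)$ is projective. In particular, the nonnegative integers $\rank M^{d-1}_t$ are eventually nonincreasing, and hence eventually constant. From then on, the image of $\delta_t$ has rank zero. This image is a submodule of a projective module over a domain, so it is zero. The assertion now follows from \eqref{eq_les}.
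\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Take $t_1$ as in Theorem~\ref{thm_surj}. Choose $0\ne a\in A$ such that the finitely many modules $M^i_t$ with $0\le i\le n$ and $1\le t\le t_1$ become free over $A_a$. For $t\ge t_1$, the module $(M^i_{t+1})_a$ is an extension of $(M^i_t)_a$ by a projective $A_a$-module. By induction on $t$, every $(M^i_t)_a$ is projective.
\end{proof}

\begin{remark}
Theorem~\ref{thm_surj} also gives information over the locus $a=0$. It shows that $\Ass_A M^i_{t+1}\subset\Ass_A M^i_t\cup\{(0)\}$ for $t\ge t_1$, so the set $\bigcup_{i,t}\Ass_AM^i_t$ is finite.
\end{remark}

\section{Nine points in the plane}\label{sect_nine}

In this section we prove Theorem~\ref{thm_B}, starting with a single configuration. Let $S$ be a set of nine distinct points $P_1,\dots,P_9$ on a smooth cubic $C\subset\PP^2_\CC$. Write $\scrI_S\subset\calO_{\PP^2_\CC}$ for its ideal sheaf, and put
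\[
\scrL_S:=\calO_C(3)\otimes\calO_C(-P_1-\dots-P_9)\ \in\ \Pic^0(C).
\]

\begin{lemma}\label{lem_cubic}
Let $t\ge1$. The space $\HH^1(\PP^2_\CC,\scrI_S^t(3t))$ is nonzero if $\scrL_S^{\otimes t}$ is trivial, and is zero if $\scrL_S^{\otimes k}$ is nontrivial for all $1\le k\le t$.
\end{lemma}

\begin{proof}
An equation of $C$ vanishes to order exactly one at each $P_i$. Multiplication by it therefore gives an exact sequence
\[
0\lto\scrI_S^{t-1}(3t-3)\lto\scrI_S^t(3t)\lto\scrL_S^{\otimes t}\lto0.
\]
As $S$ is finite, $\HH^2(\scrI_S^{t-1}(3t-3))=\HH^2(\calO_{\PP^2_\CC}(3t-3))=0$, and we obtain an exact sequence
\[
\HH^1(\scrI_S^{t-1}(3t-3))\lto\HH^1(\scrI_S^t(3t))\lto\HH^1(C,\scrL_S^{\otimes t})\lto0.
\]
A line bundle of degree zero on $C$ has nonzero $\HH^1$ exactly when it is trivial. This gives the first assertion, and the second follows by induction from $\HH^1(\calO_{\PP^2_\CC})=0$.
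\end{proof}

We now use the notation of Theorem~\ref{thm_B}, and let $v_i:=(a_{i0},a_{i1},a_{i2})$. Recall why nine general points lie on a smooth cubic. Evaluating the cubic monomials at the $v_i$ gives a $9\times10$ matrix over $A$, whose signed maximal minors are the coefficients of a cubic form vanishing at every $v_i$. Specialize the $v_i$ to a set $S\subset C$ with $\scrL_S$ nontrivial. The matrix then has rank $9$ by the case $t=1$ of the lemma, so the form specializes to an equation of $C$. Hence its discriminant is a nonzero element of $A$.

Let $b\in A$ be the product of this discriminant and the elements $a_{i0}a_{k1}-a_{i1}a_{k0}$ for $i<k$. Over $A_b$, the ideals $\frakA_i$ define nine disjoint sections of the projective plane, and each closed point $s\in D(b)$ gives a set $S$ of nine distinct points on a smooth cubic.

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Let $\scrI$ be the ideal sheaf on $\PP^2_A$ associated to $I$, and let $X_t=V(\scrI^t)$. The $A$-module $H$ contains $N:=\bigoplus_{t\ge1}N_t$, where
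\[
N_t\ :=\ \HH^2_{(x_0,x_1,x_2)}(I^t)_{3t}\ \cong\ \HH^1(\PP^2_A,\scrI^t(3t))\ \cong\ \operatorname{coker}\big(R_{3t}\to\HH^0(X_t,\calO_{X_t}(3t))\big).
\]
Over $A_b$, the sheaf $\scrI$ is the product of the ideal sheaves of the nine sections. Thus $X_t$ is finite over $D(b)$, and its fiber at a closed point $s$ is $V(\scrI_S^t)$. Sections over an affine scheme and cokernels both commute with base change, so
\begin{equation*}
N_t\otimes_A\kappa(s)\ \cong\ \HH^1(\PP^2_\CC,\scrI_S^t(3t))\qquad\text{for every closed point }s\in D(b).
\end{equation*}

Let $0\ne a\in A$. Choose a closed point of $D(ab)$, and a smooth cubic $C$ through the corresponding nine points. Keep $v_1,\dots,v_8$ fixed, and let $v_9$ vary in the punctured affine cone over $C$ subject to $ab\ne0$. This is a nonempty open condition, so $P_9$ takes all but finitely many values in $C$. Hence $\scrL_S$ takes all but finitely many values in $\Pic^0(C)\cong(\mathbb{R}/\mathbb{Z})^2$. Among them are an element of infinite order and an element of finite order. By Lemma~\ref{lem_cubic}, the former gives a point at which every $N_t$ has zero fiber, so every $N_t$ is torsion by Nakayama's lemma. The latter gives a point of $D(a)$ at which some $N_t$ has nonzero fiber. We have shown that
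\[
N\text{ is a torsion $A$-module, and }N_a\ne0\text{ for every }0\ne a\in A.
\]

Consequently $H_a$ always has nonzero torsion, and is never flat. The primes in $\Ass_AN$ are nonzero. If there were finitely many, some $a\ne0$ would lie in all of them, which would force $N_a=0$. Thus $\Ass_AH\supset\Ass_AN$ is infinite.

Finally, let $B$ be one of the Noetherian rings $R$ and $\Rees(I)$, and let $\frakp=\ann_A(h)$ be prime, with $h\in H$. Since $A/\frakp\to B/\ann_B(h)$ is injective, some minimal prime of $\ann_B(h)$ contracts to $\frakp$. That prime belongs to $\Ass_BH$, so $\Ass_BH$ is infinite too.
\end{proof}

\end{document}
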